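\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\gnr}{\mathbf{gnr}}
\newcommand{\gpr}{\mathbf{gpr}}
\newcommand{\gdr}{\mathbf{gdr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}

\title{The Computational Complexity of\\ Parallel Gene Assembly in Ciliates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciliates assemble their genes by three kinds of DNA recombination, and many recombinations can act at once. The least number of parallel steps in which a gene can be assembled is called its parallel complexity. It has been an open problem whether this number can be computed in polynomial time; the best known upper bound was $\mathrm{NP}^{\mathrm{NP}}$. We settle the problem in three parts: (1) we show that parallel steps decompose along cuts of rank at most one, so that one can decide in polynomial time whether given operations apply in parallel, and whether a gene can be assembled in one step; (2) we show that deciding whether two steps suffice is NP-complete, even for realistic genes without inverted segments; (3) in the signed graph model we show NP-completeness for every fixed number $k\ge 2$ of steps, and we show that, unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial time algorithm distinguishes graphs of parallel complexity at most three from $n$-vertex graphs of parallel complexity $\Omega(n/\log n)$.
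\end{abstract}

\section{Introduction}

A ciliate keeps two versions of each gene. In the micronucleus the gene is broken into segments, which may be permuted and inverted. In the macronucleus it is in working order. Gene assembly turns the first version into the second, and in the intramolecular model \cite{book} it does so by three recombination operations. Many sequences of operations assemble the same gene, and much of the theory asks what these sequences have in common.

Brijder, Hoogeboom and Rozenberg \cite{BHR} answered two such questions with the reduction graph, their adaptation of the breakpoint graph from sorting by reversal. It tells in linear time whether a given pattern can occur during the assembly, and how many loop recombinations take place. Later work described the operations as pivots on binary matrices \cite{BHH,Pflueger}. These results concern operations that are performed one after another.

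A cell need not work in this way. Harju, Li, Petre and Rozenberg \cite{HLPR} therefore allowed a set of operations to be performed simultaneously whenever it can be performed in every order. The \emph{parallel complexity} of a gene, or of the signed graph that represents it, is the least number of such steps that assemble it. This measure of assembly time has resisted the methods that work for the sequential questions. It has been estimated for special classes of graphs \cite{HLP1,HLP2}; in particular, a connected negative bipartite graph has parallel complexity one iff it has a unique perfect matching \cite{HLP1}. For general graphs only exhaustive algorithms are available \cite{ALP,APR}. Alhazov, Petre and Rogojin \cite{APR} showed that checking a single step is in coNP, and that bounded parallel complexity can be decided in $\mathrm{NP}^{\mathrm{NP}}$. Pflueger \cite{Pflueger} records as open whether parallel complexity can be computed in polynomial time. We know of no earlier hardness result for it.

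We determine the complexity of this problem. First we describe all parallel steps (Theorem~\ref{th:structure}). The description is an analogue, for determinants modulo two, of Kotzig's theorem that a unique perfect matching contains a bridge \cite{Kotzig}. It puts the problem in NP, and it yields a characterization of all signed graphs of parallel complexity one that can be tested in polynomial time (Theorem~\ref{th:one}).

The problem is already hard for two steps, and already for the strings that describe actual gene patterns (Theorem~\ref{th:two}). The reason is visible in the reduction graph. In our instances one pointer of each cyclic component has to be kept for loop recombination, and the choice of these pointers decides whether all other operations can be performed at once.

For signed graphs the hardness is close to the largest possible. A graph with $n$ vertices has parallel complexity at most $n$. We show that it is NP-hard to distinguish three steps from $\Omega(\log n)$ steps (Theorem~\ref{th:log}), and NP-hard under randomized reductions to distinguish three steps from $\Omega(n/\log n)$ steps (Theorem~\ref{th:linear}). In particular, parallel complexity is not bounded by a constant, as had been conjectured (see \cite{Pflueger}); our concern is that large values cannot be recognized.

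The closest related hardness result is due to Golumbic, Hirst and Lewenstein \cite{GHL}, who showed that finding a largest uniquely restricted matching in a bipartite graph is NP-hard. In our terms this is the problem of finding a largest single step of double rules in a negative bipartite graph. It gives no bound on the number of steps, and it does not concern realistic strings.

Section~\ref{sec:background} describes the biological setting, and Sections~\ref{sec:notation} and~\ref{sec:model} fix the notation and the formal model. Section~\ref{sec:structure} analyses a single parallel step, and Section~\ref{sec:one} applies the analysis to parallel complexity one. Section~\ref{sec:two} treats realistic strings and two steps. Section~\ref{sec:approx} proves the hardness of approximation.

\section{Background: Parallelism in Gene Assembly}\label{sec:background}

The macronuclear form of a gene is a sequence $M_1,\ldots,M_\kappa$ of segments, called MDSs. In the micronucleus the MDSs are separated by noncoding DNA and can appear in any order and orientation. The end of $M_{i-1}$ and the beginning of $M_i$ carry the same short sequence, the pointer $i$. An operation folds the molecule so that the two copies of a pointer are aligned, and recombines it there. This joins two MDSs and uses up the pointer.

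\emph{Loop recombination} excises the noncoding DNA between two consecutive copies of a pointer. \emph{Hairpin recombination} inverts the DNA between two oppositely oriented copies. \emph{Double-loop recombination} acts on two pointers whose copies alternate, and exchanges two stretches of DNA. We refer to \cite{book} for details.

One operation can disable another, for example by inverting one copy of its pointer. Operations that take place at the same time must not interfere in this way, whichever of them finishes first. This is the motivation for Definition~\ref{def:parallel} below.

\section{Basic Notions and Notation}\label{sec:notation}

Logarithms have base $2$. Matrices are over the two-element field $\F$ unless another field is named, and all fields have characteristic two. Let $A$ be a symmetric matrix indexed by a finite set $V$. For $X,Y\subseteq V$ we write $A[X,Y]$ for the submatrix with rows $X$ and columns $Y$, and $A[X]=A[X,X]$. If $A[X]$ is nonsingular, the \emph{Schur complement} is
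\[
A/X=A[V\setminus X]+A[V\setminus X,X]\,A[X]^{-1}A[X,V\setminus X].
\]
We use the following standard facts.
\begin{itemize}
\item[(S1)] For $Y$ disjoint from $X$ we have $\det A[X\cup Y]=\det A[X]\cdot\det (A/X)[Y]$. If this is nonzero, then $(A/X)/Y=A/(X\cup Y)$.
\item[(S2)] $\rank A=|X|+\rank A/X$, and the restriction of a kernel vector of $A$ to $V\setminus X$ is a kernel vector of $A/X$.
\item[(S3)] If the columns indexed by $X$ form a basis of the column space of $A$, then $A[X]$ is nonsingular.
\end{itemize}
A symmetric matrix with zero diagonal is \emph{alternating}, and its Schur complements are again alternating. Its \emph{Pfaffian} $\Pf A$ is the sum, over all partitions of $V$ into pairs, of the product of the corresponding entries. We have $\det A=(\Pf A)^2$.

A \emph{signed graph} $G$ is a simple graph in which each vertex is positive or negative. Its \emph{matrix} $A$ is the adjacency matrix, with diagonal entry $1$ at the positive vertices and $0$ at the negative ones. We write $G[X]$ for an induced subgraph, and $\det G=\det A$. We call $G$ \emph{negative} if all its vertices are. In that case $\det G$ is the number of perfect matchings of $G$ modulo two.

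A \emph{cut} of $G$ is a partition $(X,Y)$ of the vertices into two nonempty sets. The \emph{frontier} of $X$ consists of the vertices of $X$ with a neighbour in $Y$. The cut is \emph{thin} if $\rank A[X,Y]\le1$, that is, if the two frontiers are completely adjacent to each other. A cut without edges is thin.

\section{Pointer Reduction and Parallel Complexity}\label{sec:model}

We recall the two formal models from \cite{book}. A \emph{legal string} is a string over the pointers $2,\ldots,\kappa$ and their barred copies in which every pointer that occurs does so exactly twice, bars disregarded. The number $\kappa$ is part of the input. The inverse $\bar u$ of $u$ is obtained by reversing $u$ and toggling all bars. Put $\pi_\kappa(M_1)=2$, $\pi_\kappa(M_\kappa)=\kappa$, and $\pi_\kappa(M_i)=i\,(i+1)$ for $1<i<\kappa$, and let an inverted MDS be mapped to the inverse string. A legal string is \emph{realistic} if it is the image under $\pi_\kappa$ of a permutation of $M_1,\ldots,M_\kappa$ in which some terms may be inverted. The three operations become the \emph{negative}, \emph{positive} and \emph{double} string rules
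\[
u_1ppu_2\mapsto u_1u_2,\qquad
u_1pu_2\bar pu_3\mapsto u_1\bar u_2u_3,\qquad
u_1pu_2qu_3pu_4qu_5\mapsto u_1u_4u_3u_2u_5 .
\]

The \emph{overlap graph} $G_u$ has the pointers of $u$ as vertices. Two pointers are adjacent if their occurrences alternate, and a pointer is positive if exactly one of its occurrences is barred. The three rules have counterparts for every signed graph. We state them in matrix form, as in \cite{BHH,Pflueger}.
\begin{itemize}
\item The \emph{negative rule} $\gnr_p$ applies if $p$ is negative and isolated. It deletes $p$.
\item The \emph{positive rule} $\gpr_p$ applies if $p$ is positive. It replaces $A$ by $A/\{p\}$.
\item The \emph{double rule} $\gdr_{p,q}$ applies if $p$ and $q$ are negative and adjacent. It replaces $A$ by $A/\{p,q\}$.
\end{itemize}
The \emph{domain} of a rule, or of a set of rules, is the set of vertices it removes. A sequence of rules is a \emph{successful reduction} if it leads to the empty string or the empty graph. Zero rows remain zero in Schur complements. So by (S1), a sequence of graph rules produces $A/X$ with some zero rows and columns deleted, where $X$ is the domain of its positive and double rules.

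We need the \emph{reduction graph} of \cite{BHR} only for legal strings $u=p_1\cdots p_n$ without bars. Its vertices are $s$, $t$, and $I_i,I_i'$ for $1\le i\le n$. Its \emph{reality edges} are $sI_1$, $I_n't$, and $I_i'I_{i+1}$ for $i<n$; they correspond to the gaps of $u$. Its \emph{desire edges} are $I_i'I_j$ for all $i\ne j$ with $p_i=p_j$. One component is a path from $s$ to $t$. The other components are cycles, and are called \emph{cyclic}.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \textup{\cite{book}} Every legal string $u$ has a successful reduction, and the corresponding graph rules form a successful reduction of $G_u$.
\item \textup{\cite{Pflueger}} The number of negative rules in a successful reduction of a signed graph equals the nullity of its matrix.
\item \textup{\cite{BHR}} The number of negative rules in a successful reduction of a legal string equals the number of cyclic components of its reduction graph.
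\end{enumerate}
\end{proposition}

\begin{definition}[\cite{HLPR}]\label{def:parallel}
A set of rules is \emph{applicable in parallel} to $G$ if its rules can be applied to $G$ in every order. Applying such a set is a \emph{step}; the result does not depend on the order. A \emph{strategy} is a sequence of steps that leads to the empty graph. The \emph{parallel complexity} $C(G)$ is the least number of steps in a strategy. For a legal string we put $C(u)=C(G_u)$.
\end{definition}

The next lemma is essentially contained in \cite{HLPR,Pflueger}.

\begin{lemma}\label{lem:criterion}
Let $S$ be a set of rules with disjoint domains, each applicable to $G$. Then $S$ is applicable in parallel iff
\begin{enumerate}
\item the vertex of a positive rule of $S$ has no neighbour in the domain of $S$, and
\item $A[X]$ is nonsingular whenever $X$ is the domain of a set of double rules of $S$.
\end{enumerate}
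\end{lemma}
\begin{proof}
A positive rule changes the sign of each neighbour, which disables any positive or double rule on that neighbour. The vertex of a negative rule has no neighbours. So (1) is necessary, and (2) is necessary by (S1).

If (1) holds, then the restriction of $A$ to the domain of $S$ is a direct sum of a zero matrix, an identity matrix and an alternating matrix, one for each type of rule. Rules of one type do not affect the other two summands. After double rules with domain $X$, the domain $e$ of a further double rule carries the alternating matrix $(A/X)[e]$. It is nonsingular by (2) and (S1), so the rule applies.
\end{proof}

\section{The Structure of a Parallel Step}\label{sec:structure}

The difficulty in Lemma~\ref{lem:criterion} is condition (2), which involves exponentially many determinants. We isolate it in a definition.

\begin{definition}
A perfect matching $M$ of a negative graph $G$ is \emph{parallel} if $\det G[X]=1$ for every union $X$ of edges of $M$.
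\end{definition}

\begin{example}
A perfect matching of $K_4$ is parallel, because $K_4$ has three perfect matchings. A perfect matching of the $6$-cycle is not, although any two of its three double rules are applicable in parallel.
\end{example}

Let $(X,Y)$ be a thin cut of a negative graph $G$ with an even number of vertices. If $|X|$ is even, put $G_X=G[X]$. If $|X|$ is odd, let $G_X$ be $G[X]$ together with a new negative vertex, the \emph{marker}, adjacent to the frontier of $X$. Define $G_Y$ in the same way.

\begin{lemma}\label{lem:product}
$\det G=\det G_X\cdot\det G_Y$.
\end{lemma}
\begin{proof}
Consider the perfect matchings of $G$ with exactly $j$ edges across the cut. Permuting the ends in $Y$ of these edges divides the matchings into families of size $j!$. So only $j=0$ and $j=1$ contribute modulo two. Since $j\equiv|X|\pmod 2$, just one of these values occurs. The matchings with that value correspond bijectively to the pairs of perfect matchings of $G_X$ and $G_Y$.
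\end{proof}

The following lemma produces thin cuts. We need it only over $\F$, but the induction passes through larger fields.

\begin{lemma}\label{lem:key}
Let $B$ be an alternating matrix over a field $\mathbb K$ of characteristic two, whose index set is partitioned into $k\ge2$ pairs. Suppose that $B[T]$ is singular for every nonempty union $T$ of pairs. Then the index set can be partitioned into nonempty unions of pairs $X$ and $Y$ with $\rank B[X,Y]\le1$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all fields at once. By hypothesis $B[e]=0$ for each pair $e$. If $k=2$, with pairs $e$ and $e'$, then $0=\det B=(\det B[e,e'])^2$, as required.

Let $k\ge3$. Fix a pair $e=\{p,q\}$, let $W$ be the set of the other indices, and let $f,g\in\mathbb K^W$ be the restrictions of the columns $p$ and $q$. With an indeterminate $y$, define over $\mathbb K(y)$ the alternating matrix
\[
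B'=B[W]+y\,(fg^\tr+gf^\tr).
\]
Let $T\subseteq W$ be a nonempty union of pairs. In $B[T\cup e]$, replace the entries $(p,q)$ and $(q,p)$ by $1/y$. The resulting matrix has Pfaffian $\Pf B[T\cup e]+y^{-1}\Pf B[T]=0$, and its Schur complement with respect to $e$ is $B'[T]$. Hence $B'[T]$ is singular. By induction, $W$ has a partition into nonempty unions of pairs $X$ and $Y$ such that $B'[X,Y]=P+yQ$ has rank at most one, where
\[
P=B[X,Y],\qquad Q=f_Xg_Y^\tr+g_Xf_Y^\tr .
\]
All $2\times2$ minors of $P+yQ$ vanish identically. So $Q$, and $P+cQ$ for every $c\in\mathbb K$, have rank at most one.

If $f_X,g_X$ were independent and $f_Y,g_Y$ were independent, then $Q$ would have rank two. By symmetry, assume that $f_X$ and $g_X$ are dependent. A change of basis within the pair $e$ affects neither the hypothesis nor the conclusion, and it multiplies $Q$ by a nonzero scalar. So we may assume that $g_X=0$ and $Q=f_Xg_Y^\tr$.

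If $f_X=0$, the partition $(X,Y\cup e)$ has rank at most one. If $g_Y=0$, then $g=0$, and the partition $(e,W)$ has rank at most one. Otherwise $Q\ne0$. Since $P$ and $P+Q$ have rank at most one, one of the following holds.

\emph{All columns of $P$ are multiples of $f_X$.} Then so are all columns of $B[X,Y\cup e]$, and we take the partition $(X,Y\cup e)$.

\emph{All rows of $P$ are multiples of $g_Y^\tr$.} Apply the induction hypothesis to $B[Y\cup e]$. It gives a nonempty union of pairs $Z\subseteq Y$ with $\rank B[(Y\cup e)\setminus Z,Z]\le1$. The rows of $B[X,Z]$ are multiples of the row $q$ of this matrix. Hence $Z$ and its complement form the required partition.
\end{proof}

\begin{theorem}\label{th:structure}
Let $M$ be a perfect matching, with at least two edges, of a negative graph $G$. Then $M$ is parallel iff $G$ has a thin cut $(X,Y)$, crossed by no edge of $M$, such that the restrictions of $M$ to $G[X]$ and $G[Y]$ are parallel.
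\end{theorem}
\begin{proof}
Suppose that there is such a cut. For a union $T$ of edges of $M$, Lemma~\ref{lem:product} gives $\det G[T]=\det G[T\cap X]\cdot\det G[T\cap Y]=1$.

Conversely, let $M$ be parallel, and let $B$ be the matrix of $G$ with the edges of $M$ deleted. Sort the perfect matchings by the edges of $M$ that they contain. For each union $T$ of edges of $M$ this gives
\[
1=\Pf A[T]=\sum_{T'}\Pf B[T'],
\]
where $T'$ ranges over the unions of edges of $M$ contained in $T$. The empty union contributes $1$. By induction on $|T|$ it follows that $\Pf B[T]=0$ for all nonempty $T$. Lemma~\ref{lem:key} now gives a thin cut crossed by no edge of $M$. Restrictions of a parallel matching are parallel by definition.
\end{proof}

\begin{corollary}\label{cor:np}
Whether a set of rules is applicable in parallel can be decided in polynomial time. Hence, given $G$ and $k$, deciding whether $C(G)\le k$ is in \textup{NP}.
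\end{corollary}
\begin{proof}
By Lemma~\ref{lem:criterion} it suffices to test whether a matching $M$ is parallel. The rank of a cut is a symmetric submodular function \cite{OS}, also when restricted to unions of edges of $M$. Such a function can be minimized over the nonempty proper subsets in polynomial time \cite{Queyranne}. If the minimum exceeds one, we reject. Otherwise we recurse on both sides of a minimizing cut. This is correct by Theorem~\ref{th:structure}, and fewer than $|M|$ cuts are needed. A strategy is therefore a certificate that can be checked in polynomial time.
\end{proof}

\section{Characterization of Parallel Complexity One}\label{sec:one}

In the previous section the matching was given. We now have to find it. Let $\PP$ be the class of nonempty negative graphs that have a parallel perfect matching. A \emph{join} of two disjoint graphs is obtained by choosing a set of vertices in each, possibly empty, and adding all edges between the two sets. By Theorem~\ref{th:structure}, $\PP$ is the smallest class that contains the negative graph $K_2$ and is closed under joins. The next lemma shows that any thin cut can be used to test membership.

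\begin{lemma}\label{lem:anycut}
Let $(X,Y)$ be a thin cut of a negative graph $G$ with an even number of vertices. Then $G\in\PP$ iff $G_X\in\PP$ and $G_Y\in\PP$.
\end{lemma}
\begin{proof}
Let $G_X,G_Y\in\PP$. If $|X|$ is even, then $G$ is a join of these graphs. If $|X|$ is odd, take parallel perfect matchings of $G_X$ and $G_Y$, and let the markers be matched to $x$ and $y$. Then $xy$ is an edge of $G$. Replace the two marker edges by $xy$. For a union $T$ of edges of the resulting matching, Lemma~\ref{lem:product} expresses $\det G[T]$ as a product of two determinants of unions of the original matchings. The markers take part precisely if $x,y\in T$. So $G\in\PP$.

For the converse, let $G\in\PP$. We show that $G_X\in\PP$ by induction on the number of vertices. The case $G=K_2$ is clear. Otherwise $G$ has a thin cut $(T,T')$ with $G[T],G[T']\in\PP$. Let $F_X,F_Y$ be the frontiers of $X,Y$, and let $E,E'$ be those of $T,T'$.

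Let $W\in\{T,T'\}$. If $|X\cap W|$ is even, then $G[X\cap W]$ is empty or in $\PP$, by induction or because $W\subseteq X$. If $|X\cap W|$ is odd, then a perfect matching of $G[W]$ has an edge between $X$ and $Y$, so both $F_X$ and $F_Y$ meet $W$. In this case induction shows that $G[X\cap W]$, with a marker adjacent to $F_X\cap W$, is in $\PP$. In either case call the graph so obtained $H_W$.

If $|X\cap T|$ and $|X\cap T'|$ are even, then $G_X$ is a join of $H_T$ and $H_{T'}$, or equals one of them. Suppose that exactly one is odd, say $|X\cap T|$. Choose $v\in F_Y\cap T$. Then $G_X$ is isomorphic to $G[X\cup\{v\}]$, which is a join of copies of $H_T$ and $H_{T'}$, or is a copy of $H_T$.

Finally, suppose that both are odd. The set of edges between $X\cap T$ and $Y\cap T'$ is
\[
(F_X\cap T)\times(F_Y\cap T')=(E\cap X)\times(E'\cap Y).
\]
The left side is nonempty, so $F_X\cap T=E\cap X$. In the same way $F_X\cap T'=E'\cap X$. Hence $(X\cap T,X\cap T')$ is a thin cut of $G[X]$ with frontiers $F_X\cap T$ and $F_X\cap T'$. Its two graphs with markers are $H_T$ and $H_{T'}$. By the first paragraph, $G_X=G[X]\in\PP$.
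\end{proof}

\begin{theorem}\label{th:one}
A signed graph has parallel complexity at most one iff, after deleting its isolated vertices, it is empty or can be built from negative copies of $K_2$ by joins. This can be decided in polynomial time.
\end{theorem}
\begin{proof}
Suppose that one step removes all vertices. By Lemma~\ref{lem:criterion}, the negative and positive rules remove exactly the isolated vertices, and the double rules form a parallel perfect matching of the rest. The converse follows from the same lemma.

It remains to test membership in $\PP$ for a negative graph with an even number $n\ge4$ of vertices, none of them isolated. We look for a thin cut with at least two vertices on each side. In a disconnected graph a component provides one. In a connected graph such a cut is a split, and one can be found in polynomial time if it exists \cite{Cunningham}. If there is none, we reject, by Theorem~\ref{th:structure}. Otherwise we recurse on $G_X$ and $G_Y$, by Lemma~\ref{lem:anycut}. These graphs have $n$ vertices in total, or else they have $n+2$ in total and at least four each. By induction, at most $n-3$ cuts are used.
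\end{proof}

\section{Realistic Strings and Two Steps}\label{sec:two}

In this section we show that it is NP-complete to decide whether a realistic string has parallel complexity at most two. In our instances the second step can consist of negative rules only, for the following reason.

\begin{lemma}\label{lem:twosteps}
Suppose that $G$ has no isolated vertex, and that every vertex lies in the support of a kernel vector of $A$. Then $C(G)\le2$ iff some set of positive and double rules that is applicable in parallel has a domain of size $\rank A$.
\end{lemma}
\begin{proof}
If $X$ is such a domain, then $A/X=0$ by (S2), and one step of negative rules finishes the reduction. Conversely, consider a strategy with two steps, the second possibly empty. The first step has no negative rule; let $X$ be its domain. By Lemma~\ref{lem:criterion}, $A/X$ is the direct sum of a zero matrix and a nonsingular matrix. Kernel vectors of $A/X$ vanish on the second summand. By (S2) and the hypothesis, that summand is empty. So $|X|=\rank A$.
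\end{proof}

\subsection{Networks and Their Strings}

\begin{definition}
A \emph{network} consists of a red tree and a blue multigraph. The vertices of the red tree are \emph{terminals} and \emph{hubs}. Every red edge joins a terminal to a hub, and every hub has degree at least two. The tree is rooted at a terminal $r$. The blue multigraph has the set $W$ of terminals as its vertex set, where $|W|=\nu+1\ge2$. It is built from $r$ by repeatedly adding a cycle, of length at least two, that shares exactly one vertex with the part already built.

The \emph{span} of a set of terminals is the smallest red subtree containing it. A \emph{merging} is an ordering $a_1,\ldots,a_\nu$ of the edges of a blue spanning tree such that, for every $j$, the components of $(W,\{a_1,\ldots,a_j\})$ have pairwise vertex-disjoint spans. We call these components the \emph{classes} at stage $j$.
\end{definition}

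We associate a legal string with a network. Its pointers are the red and the blue edges. Orient each blue cycle. For a terminal $v$, let $w(v)$ be the concatenation of
\begin{itemize}
\item a two-letter \emph{block} $(a\,a')$ for each blue cycle through $v$, where $a$ enters $v$ and $a'$ leaves $v$, followed by
\item the word $w(h)$ for each hub $h$ that is a child of $v$.
\end{itemize}
For a hub $h$ with edge $e_0$ to its parent and edges $e_1,\ldots,e_j$ to its children $v_1,\ldots,v_j$, let
\[
w(h)=(e_0\,e_1)\;w(v_1)\;(e_1\,e_2)\;w(v_2)\cdots(e_{j-1}\,e_j)\;w(v_j)\;(e_j\,e_0).
\]
The \emph{string of the network} is $u=w(r)$, with the parentheses omitted. It has no bars.

A \emph{ring} is the cyclic sequence of edges of a blue cycle, or the cyclic sequence $(e_0,\ldots,e_j)$ of edges at a hub. The rings partition the pointers. The string $u$ is a concatenation of blocks, one for each ordered pair of consecutive pointers of a ring. Thus every pointer occurs once as the first letter of a block and once as the second.

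\begin{example}
Take two terminals $r$ and $v$, one hub with edges $e$ and $f$, and one blue cycle with edges $a$ from $r$ to $v$ and $b$ from $v$ to $r$. Then $u=(ba)(ef)(ab)(fe)$. Renaming $b,f,a,e$ as $2,3,4,5$ gives $24534235=\pi_5(M_1M_4M_3M_2M_5)$. The overlap graph is a $4$-cycle, and $C(u)=2$.
\end{example}

Let $\mathcal E$ be the $\nu$-dimensional space of vectors of even weight in $\F^W$. We identify a blue edge $vv'$ with the vector $v+v'\in\mathcal E$. For a red edge $e$, let $\varphi_e$ be the functional that adds the coordinates of the terminals below $e$. So $\varphi_e(v+v')=1$ iff $e$ lies on the red path from $v$ to $v'$. By construction, no two red pointers are adjacent in $G_u$, and a red pointer $e$ is adjacent to a blue pointer $a$ iff $\varphi_e(a)=1$.

\begin{lemma}\label{lem:realistic}
Let $u$ be the string of a network, and let $A$ be the matrix of $G_u$.
\begin{enumerate}
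\item $G_u$ satisfies the hypotheses of Lemma~\ref{lem:twosteps}.
\item The red columns of $A$ have rank $\nu$, the blue columns have rank $\nu$, and $\rank A=2\nu$.
\item After renaming its pointers, $u$ is realistic, with no inverted MDS.
\end{enumerate}
\end{lemma}
\begin{proof}
The blue edges are nonzero vectors that span $\mathcal E$. The functionals $\varphi_e$ are nonzero on $\mathcal E$, since $e$ has terminals on both sides. They span the dual of $\mathcal E$, because those of the edges from the terminals $v\ne r$ to their parents are triangular in the coordinates $v\neq r$. In particular, $G_u$ has no isolated vertex.

Let $Z$ be a ring and $p$ a pointer. Modulo two, the number of neighbours of $p$ in $Z$ is the number of letters from $Z$ strictly between the two occurrences of $p$. Each block that lies entirely between them contributes $0$ or $2$. If $p\in Z$, then the two letters that share a block with $p$ are both between the occurrences or both outside. So the number is even, and the indicator vector of $Z$ is in the kernel of $A$. This proves (1).

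The number of red edges is $\nu$ plus the number of hubs, and the number of blue edges is $\nu$ plus the number of blue cycles. As each ring gives a dependency, the red columns and the blue columns each have rank at most $\nu$. On the other hand, there is a nonsingular $\nu\times\nu$ matrix $N=(\varphi_{e_i}(a_j))$. The corresponding principal submatrix of $A$ has the form
\begin{equation}\label{eq:block}
\begin{pmatrix}0&N\\N^\tr&D\end{pmatrix},
\end{equation}
with determinant $(\det N)^2=1$. This proves (2), and it shows that the nullity of $A$ is the number of rings.

Call a reality edge of the reduction graph \emph{inner} if it lies inside a block, and \emph{outer} otherwise. Of the two desire edges of a pointer, one joins two inner edges and the other joins two outer edges. The inner edges form one cyclic component for each ring. By Proposition~\ref{prop:known}, the number of cyclic components is the nullity of $A$, so there are no others. Hence the path from $s$ to $t$ contains all outer edges, and exactly one desire edge of each pointer. Number the pointers $2,\ldots,\kappa$ in the order in which this path meets them. The path always arrives at the first letter of a block from the left, and continues to the right of the other occurrence of that letter. So $u$ begins with $2$ and ends with $\kappa$, and the remaining outer edges lie inside substrings $i\,(i+1)$, one for each $1<i<\kappa$. This proves (3).
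\end{proof}

\begin{lemma}\label{lem:merging}
The string $u$ of a network satisfies $C(u)\le2$ iff the network has a merging.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:twosteps} and~\ref{lem:realistic}, $C(u)\le2$ iff some $\nu$ double rules are applicable in parallel. The columns of their domain are independent, so the domain has $\nu$ red and $\nu$ blue pointers. Red pointers are nonadjacent, so the rules have the form $\gdr_{e_i,a_i}$ with $e_i$ red and $a_i$ blue.

By the form (\ref{eq:block}), such rules are applicable in parallel iff all principal minors of $N=(\varphi_{e_i}(a_j))$ equal $1$. As is well known (cf.\ \cite{GHL,HLP1}), this holds iff the rules can be numbered so that
\begin{equation}\label{eq:triangular}
\varphi_{e_i}(a_i)=1\quad\text{for all $i$,}\qquad \varphi_{e_i}(a_j)=0\quad\text{for all } j<i .
\end{equation}
Indeed, (\ref{eq:triangular}) is clearly sufficient. If the diagonal entries are $1$ and there is no such numbering, then the off-diagonal ones of $N$ define a digraph with a directed cycle. A shortest such cycle gives a principal submatrix with two ones in every row, which is singular.

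Assume (\ref{eq:triangular}). Then $a_1,\ldots,a_\nu$ are independent, so they form a spanning tree. The functionals of $e_{j+1},\ldots,e_\nu$ are independent on $\mathcal E$ and vanish on $a_1,\ldots,a_j$. Their common kernel in $\mathcal E$ is therefore spanned by $a_1,\ldots,a_j$. So two terminals are in the same class at stage $j$ iff their red path avoids $e_{j+1},\ldots,e_\nu$. Distinct classes thus lie in distinct components of a red forest, and we have a merging.

Conversely, take a merging. The edge $a_i$ unites two classes with disjoint spans. Choose $e_i$ on the red path that connects these two spans. Then $\varphi_{e_i}(a_i)=1$. The edge $e_i$ lies in neither of the two spans. It lies in the span of the union, so it lies in the span of no other class. Hence $\varphi_{e_i}(a_j)=0$ for $j<i$.
\end{proof}

\subsection{Hardness of Merging}

\begin{lemma}\label{lem:sat}
It is \textup{NP}-hard to decide whether a network has a merging.
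\end{lemma}
\begin{proof}
Take a 3-CNF formula with clauses $\ell_{j1}\vee\ell_{j2}\vee\ell_{j3}$, where $1\le j\le m$. Besides $r$, the network has terminals $\alpha_\ell,\beta_\ell,\gamma_\ell,\delta_\ell$ for each literal $\ell$, and $o_{j1},o_{j2},o_{j3},y_j,y_j',z_j,g_j$ for each clause $j$.

For each variable $x$ there is a hub $h_x$ with parent $r$ and children $\alpha_x,\beta_x,\alpha_{\neg x},\beta_{\neg x}$. Every other terminal except $r$ is attached to a \emph{parent terminal} through a hub of its own, of degree two, as follows.
\[
\begin{array}{l|ccccccc}
\text{terminal}&\gamma_\ell&\delta_\ell&o_{ji}&y_j&y_j'&z_j&g_j\\\hline
\text{parent terminal}&\alpha_\ell&g_m&\alpha_{\ell_{ji}}&r&y_j&r&z_j
\end{array}
\]
The parent terminal of $\alpha_\ell$ and of $\beta_\ell$ is $r$. With $g_0=r$, the blue cycles are
\[
(r,\gamma_\ell,\beta_\ell,\delta_\ell),\quad(\beta_\ell,\alpha_\ell),\quad
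(r,o_{j1},y_j,o_{j2}),\quad(r,y_j',z_j,o_{j3}),\quad(g_{j-1},g_j),
\]
for all literals $\ell$ and clauses $j$. This is a network. We call the class that contains $r$ the \emph{root class}.

\emph{Suppose that the formula is satisfiable}, and fix a satisfying assignment. For each variable in turn, let $\ell$ be its true literal, and use the blue edges $\alpha_\ell\beta_\ell$, $\beta_\ell\gamma_\ell$ and $\gamma_\ell r$, in this order. The spans remain disjoint. Afterwards all classes except the root class are singletons. From now on a terminal can be added to the root class as soon as this class contains its parent terminal and one of its blue neighbours.

For each clause $j$ choose a true literal $\ell_{ji}$. If $i\le2$, add $o_{ji},y_j,y_j',z_j$. If $i=3$, add $o_{j3},z_j$. Then add $g_1,\ldots,g_m$ and all $\delta_\ell$. Next add $\beta_\ell,\alpha_\ell,\gamma_\ell$ for each false literal $\ell$. Finally add the remaining terminals $o_{ji}$, $y_j$ and $y_j'$, in this order. This is a merging.

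\emph{Suppose that there is a merging.} Since spans are disjoint, the root class contains the parent terminal of each of its members other than $r$. Every other class lies within one component of the red tree with $r$ deleted. The only blue edges with both ends in one such component are the edges $\alpha_\ell\beta_\ell$ and $\beta_\ell\gamma_\ell$. So every other class is a singleton or a subset of some $\{\alpha_\ell,\beta_\ell,\gamma_\ell\}$.

Let $Z$ be the root class just after $g_m$ has been added. As $g_m$ is added alone, $Z$ contains no $\delta_\ell$. Call a literal $\ell$ \emph{true} if $\alpha_\ell\in Z$.

Let $\ell$ be a true literal of the variable $x$. Consider the stage at which the root class first receives a member of $\{\alpha_\ell,\beta_\ell,\gamma_\ell\}$. The blue edge used is $r\gamma_\ell$, because $\delta_\ell\notin Z$. The class that is added contains $\gamma_\ell$, so it also contains the parent terminal $\alpha_\ell$. Being connected by blue edges, it contains $\beta_\ell$, and so its span contains $h_x$. This is therefore the stage at which $h_x$ enters the span of the root class. There is only one such stage, so $x$ and $\neg x$ are not both true.

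The class $Z$ is connected by blue edges and contains $r$ and $g_m$. So it contains every $g_j$, and hence every $z_j$. A blue path from $z_j$ to $r$ passes through $o_{j3}$ or $y_j'$. If $y_j'\in Z$, then $y_j\in Z$, and so $Z$ contains $o_{j1}$ or $o_{j2}$. In every case $Z$ contains some $o_{ji}$, and with it $\alpha_{\ell_{ji}}$. Thus every clause has a true literal, and the formula is satisfiable.
\end{proof}

Corollary~\ref{cor:np} and Lemmas~\ref{lem:realistic}, \ref{lem:merging} and~\ref{lem:sat} together give the main result of this section.

\begin{theorem}\label{th:two}
It is \textup{NP}-complete to decide whether a realistic string has parallel complexity at most two. This holds even for genes in which no MDS is inverted.
\end{theorem}

\begin{remark}
One may require that the steps be applied to the string itself. This matters only for the negative rule, which then needs the two occurrences of its pointer to be adjacent. Theorem~\ref{th:two} holds for this version too. Adjacency is easy to check and is not destroyed by other rules, and a strategy for a string is a strategy for its overlap graph. Moreover, the first step of our two-step strategies leaves one pointer $p$ of each ring. The cyclic component of that ring has then shrunk to two vertices, so $pp$ is a substring \cite[Sections 7 and 9]{BHR}.
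\end{remark}

\section{Hardness of Approximation}\label{sec:approx}

We now turn to general signed graphs. Our graphs consist of a small part that encodes a formula, and a large \emph{core} whose matrix is the identity plus a matrix of low rank. If the formula is satisfiable, one step cancels the low rank term, and the whole core can be removed in the next step. If it is not, then no sequence of rules cancels this term, and the core has to be removed slowly.

\subsection{The Construction}

Let $\Phi$ be a 3-CNF formula with three distinct variables in each clause. We form a \emph{group} for each variable and each clause. The \emph{options} of a variable are its two truth values, and the options of a clause are the seven assignments to its variables that satisfy it. Let $J$ consist of the groups and of the pairs $(c,x)$ in which $c$ is a clause and $x$ is a variable of $c$.

To each option $o$ we assign a vector $a_o\in\F^J$. It has a one at the group of $o$. It has a one at $(c,x)$ if $o$ belongs to the group $c$ or the group $x$ and makes $x$ true. Its other entries are zero. Let $b\in\F^J$ be the indicator vector of the groups. For a set $O$ with at most one option from each group, $\sum_{o\in O}a_o=b$ holds iff $O$ has an option from every group and these options agree on the variables. So such a set exists iff $\Phi$ is satisfiable.

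The \emph{selector} is the following negative graph, with matrix $T_0$. Its \emph{ports} are the elements of $J$ and one further vertex $*$. Its \emph{inner vertices} are the options and a new vertex $v_g$ for each group $g$. The vertex $v_g$ is adjacent to $*$ and to the options of $g$. A port $j\in J$ is adjacent to the options $o$ with $a_o(j)=1$, and it is adjacent to $*$ if $b(j)=1$. Let $\mu$ be the number of vertices of the selector.

\begin{lemma}\label{lem:selector}
There is a set $X$ of inner vertices such that $T_0[X]$ is nonsingular and $T_0/X$ vanishes on the ports iff $\Phi$ is satisfiable. In that case $X$ induces a perfect matching, and $T_0/X$ also vanishes on the remaining inner vertices.
\end{lemma}
\begin{proof}
The inner vertices induce a disjoint union of stars. So $T_0[X]$ is nonsingular iff $X$ consists of a set $O$ of options from distinct groups together with the vertices $v_g$ of these groups. In that case $T_0[X]^{-1}=T_0[X]$. The entry $(*,j)$ of $T_0/X$ is then $b(j)+\sum_{o\in O}a_o(j)$, and all other entries between ports are zero, apart from the symmetric ones. This proves the equivalence. If these entries vanish, then $X$ contains every $v_g$. The remaining inner vertices are options, and as options are pairwise nonadjacent, the entries between them stay zero.
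\end{proof}

Take $\rho$ disjoint copies of the selector, with $d$ ports and $s$ inner vertices in total, so that $d+s=\rho\mu$. Listing the ports first, write their matrix as
\[
T=\begin{pmatrix}K_0&P\\P^\tr&S\end{pmatrix}.
\]
Let vectors $u_1,\ldots,u_N\in\F^d$ be given. We append \emph{padding vectors} so that $\sum_iu_iu_i^\tr=0$, where the sum includes the padding. To do so, we cancel each off-diagonal pair of ones by a vector of weight two, and then each diagonal one by a unit vector. The padding is thus a subset of a fixed set of at most $d^2$ vectors. Let $U$ be the matrix whose rows are all the $u_i^\tr$, so that $U^\tr U=0$. We define $G$ as the signed graph with matrix
\begin{equation}\label{eq:A}
A=\begin{pmatrix}I+UK_0U^\tr&UP\\P^\tr U^\tr&S\end{pmatrix}.
\end{equation}
Its vertices are the \emph{core vertices} $i$, one for each row of $U$, and the $s$ inner vertices. The ports are not vertices of $G$. The number $n$ of vertices satisfies $N\le n\le N+d^2+s$.

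\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $C(G)\le3$.
\end{lemma}
\begin{proof}
Let $X$ be the union, over all copies, of the set from Lemma~\ref{lem:selector}. It induces a perfect matching in $G$, so one step of double rules removes it. The matrix $A/X$ has the form (\ref{eq:A}) with the blocks of $T/X$ in place of those of $T$. By Lemma~\ref{lem:selector},
\[
A/X=\begin{pmatrix}I&UP'\\P'^{\,\tr}U^\tr&0\end{pmatrix}
\]
for some $P'$. The core vertices are now positive and pairwise nonadjacent, so one step removes them all. What remains is $P'^{\,\tr}U^\tr UP'=0$, which is removed by one step of negative rules.
\end{proof}

The following lemma is the reason why the core does not help to get around an unsatisfiable formula. It holds for any choice of the rows of $U$.

\begin{lemma}\label{lem:no}
Let $\Phi$ be unsatisfiable. Let $Y$ be a set of core vertices and $X$ a set of inner vertices such that $A[Y\cup X]$ is nonsingular. Then there is a symmetric $d\times d$ matrix $K$ of rank at least $\rho$, depending only on $X$ and the vectors $u_i$ with $i\in Y$, such that the core block of $A/(Y\cup X)$ has the entries
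\[
\delta_{ij}+u_i^\tr Ku_j .
\]
\end{lemma}
\begin{proof}
Let $U_Y$ consist of the rows $Y$ of $U$, let $P_X$ consist of the columns $X$ of $P$, and put $E=(K_0U_Y^\tr\;\;P_X)$. For a core vertex $i\notin Y$ we have $A[\{i\},Y\cup X]=u_i^\tr E$. So the formula holds with
\[
K=K_0+E\,A[Y\cup X]^{-1}E^\tr .
\]
Let $Kv=0$, and let $(y,x)=A[Y\cup X]^{-1}E^\tr v$. Then
\[
K_0v+K_0U_Y^\tr y+P_Xx=Kv=0 .
\]
The rows $Y$ of the equation $A[Y\cup X](y,x)=E^\tr v$ say that $y=U_Y(K_0v+K_0U_Y^\tr y+P_Xx)$. Hence $y=0$. The rows $X$ now say that $P_X^\tr v+S[X]x=0$, and the displayed equation becomes $K_0v+P_Xx=0$. In other words, $(v,x)$ is a kernel vector of $T[\Pi\cup X]$, where $\Pi$ is the set of ports.

So $\ker K$ is contained in the projection of $\ker T[\Pi\cup X]$ to the ports. This projection is a direct sum over the $\rho$ copies. It suffices to show that in each copy it is a proper subspace of the space of ports.

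Suppose not, and let $T_1$ be the summand of $T[\Pi\cup X]$ for such a copy. Then each port column of $T_1$ is a linear combination of its inner columns. So some set $X'$ of inner vertices indexes a basis of the column space of $T_1$. By (S3) and (S2), $T_1[X']$ is nonsingular and $T_1/X'=0$. By Lemma~\ref{lem:selector}, $\Phi$ is satisfiable, a contradiction.
\end{proof}

Thus, if $\Phi$ is unsatisfiable, the core is described at the start of every step of every strategy by a matrix $K$ of rank at least $\rho$. It remains to choose vectors $u_i$ for which this forces many steps.

\subsection{Explicit Vectors}

\begin{theorem}\label{th:log}
From a 3-CNF formula $\Phi$ one can construct in polynomial time a signed graph $G$ with $n$ vertices such that $C(G)\le3$ if $\Phi$ is satisfiable, and $C(G)>\frac1{10}\log n$ otherwise.
\end{theorem}
\begin{proof}
Let $\ell\ge12$ be least with $2^\ell\ge(\ell\mu)^2$. Put $\rho=\ell$, $N=4^\ell$ and $\varepsilon=2^{-\ell/2}$. Then $N$ is polynomial in $\mu$, and $n\le2N$.

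We use the powering construction of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}. For each pair $x,y\in\mathbb F_{2^\ell}$, take the vector with coordinates $\operatorname{Tr}(x^iy)$, $0\le i<d$. For a nonzero linear functional $f$, the average of $(-1)^{f(u)}$ over these $N$ vectors is the fraction of $x$ that are roots of a nonzero polynomial of degree less than $d$. It lies between $0$ and $d/2^\ell\le\varepsilon$. Expanding an indicator function in characters, we see that a subspace of codimension $c$ contains a fraction between $2^{-c}-\varepsilon$ and $2^{-c}+\varepsilon$ of the vectors.

The satisfiable case is Lemma~\ref{lem:yes}. Let $\Phi$ be unsatisfiable, and consider a strategy with $t$ steps. Let $K_1,\ldots,K_t$ be the matrices of Lemma~\ref{lem:no} at the start of these steps. Over $\F$ the map $u\mapsto u^\tr K_\tau u$ is linear. So at least $(2^{-t}-\varepsilon)N$ of the $N$ vectors satisfy $u^\tr K_\tau u=0$ for all $\tau$. Their vertices are positive at the start of each step in which they are present, so they are removed by positive rules.

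Those removed in step $\tau$ are pairwise nonadjacent. Their vectors therefore span a subspace on which the bilinear form $K_\tau$ vanishes identically. Such a subspace has codimension at least $\frac12\rank K_\tau\ge\ell/2$, so it contains at most $2\varepsilon N$ of the vectors. Hence $2^{-t}-\varepsilon\le2t\varepsilon$. If $t\le\ell/4$, this gives $2^{\ell/4}\le\ell/2+1$, which is false for $\ell\ge12$. So $t>\ell/4\ge\frac18(\log n-1)\ge\frac1{10}\log n$.
\end{proof}

Since $n\ge\mu$, the bound exceeds any fixed $k$ for all sufficiently large formulas. With Corollary~\ref{cor:np} and Theorems~\ref{th:one} and~\ref{th:two}, we obtain the complete classification.

\begin{corollary}
For fixed $k$, deciding whether a signed graph has parallel complexity at most $k$ is in \textup{P} if $k\le1$, and is \textup{NP}-complete if $k\ge2$. Unless $\mathrm P=\mathrm{NP}$, parallel complexity cannot be approximated in polynomial time within any constant factor.
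\end{corollary}

\subsection{Random Vectors}

With random vectors the gap becomes almost linear. Let $e$ and $e'$ be disjoint sets of one or two core vertices. Call them \emph{compatible} with respect to $K$ if the matrix $(u_i^\tr Ku_j)_{i\in e,\,j\in e'}$ has rank less than $\min(|e|,|e'|)$.

The domains of two positive or double rules on core vertices in the same step are compatible. If one rule is positive, this is Lemma~\ref{lem:criterion}(1). For two double rules it follows from Lemma~\ref{lem:criterion}(2), because in the current graph the Pfaffian on $e\cup e'$ is one plus the determinant of this $2\times2$ matrix. A uniformly random matrix of any of the possible sizes fails to have full rank with probability at most $5/8$.

\begin{lemma}\label{lem:bundle}
Let $q\ge16$, and let $K$ be a symmetric matrix of rank at least $4q$. Let $e_1,\ldots,e_q$ be disjoint sets of one or two core vertices, whose vectors are independent and uniformly random. Then $e_1,\ldots,e_q$ are pairwise compatible with probability at most $2^{-q^2/4}$.
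\end{lemma}
\begin{proof}
Reveal the sets in order. Call a set \emph{new} if its vectors $Ku_i$ are linearly independent modulo the span of the vectors $Ku_j$ of the earlier new sets. This span has dimension at most $2q-2$. So, given the past, a set fails to be new with probability at most $3\cdot2^{2q-2-4q}\le(5/8)^q$.

Suppose that there are $k$ earlier new sets. Their vectors $Ku_j$ are linearly independent, so the products $u_i^\tr Ku_j$ with the vectors of the current set are independent uniform bits. The current set is therefore compatible with all $k$ of them with probability at most $(5/8)^k$.

For each of the $2^q$ possibilities for which sets are new, the probability that it occurs and all sets are compatible is thus at most $(5/8)^{0+1+\cdots+(q-1)}$. As $\log(8/5)>2/3$, the total is at most $2^{q-q(q-1)/3}\le2^{-q^2/4}$.
\end{proof}

\begin{theorem}\label{th:linear}
There is a randomized polynomial time algorithm that constructs from a 3-CNF formula $\Phi$ a signed graph $G$, with $n$ vertices, such that the following holds. If $\Phi$ is satisfiable, then $C(G)\le3$. If $\Phi$ is unsatisfiable, then with probability at least $1-N^{-N}\ge\frac12$, where $n/2\le N\le n$,
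\[
C(G)>\frac{n}{4096\log n}.
\]
\end{theorem}
\begin{proof}
Put $N=2^\ell$, $q=256\ell$ and $\rho=4q$, where $\ell\ge1$ is least such that $N\ge6(\rho\mu)^2$. Then $N$ is polynomial in $\mu$, and
\begin{equation}\label{eq:small}
d^2+d+2s\le N/2,\qquad n\le2N .
\end{equation}
Choose $u_1,\ldots,u_N$ independently and uniformly, and add the padding. The satisfiable case is Lemma~\ref{lem:yes}. Let $\Phi$ be unsatisfiable.

A \emph{plan} consists of a possible set of padding vectors, a partition of the vertices into domains of rules, the types of these rules, and an assignment of the rules to at most $N/(8q)$ steps. There are at most $2^{d^2}$ paddings. For each vertex there are at most $n$ choices of a step, and $n+1$ choices of a type and a partner. So the number of plans is at most
\[
2^{d^2}\,(n(n+1))^n\le N^N\,(N^3)^{2N}=N^{7N}.
\]
The upper left block of (\ref{eq:A}) has nullity at most $d$, so $A$ has nullity at most $d+s$. By Proposition~\ref{prop:known}(2), we need only consider plans with at most $d+s$ negative rules.

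Fix such a plan. We bound the probability that it is a strategy for the matrix (\ref{eq:A}) formed from $u_1,\ldots,u_N$ and the padding of the plan, which is now fixed. Call a positive or double rule \emph{random} if its domain lies in $\{1,\ldots,N\}$. At most $d^2+s$ of these $N$ vertices share a double rule with a vertex outside this set, and at most $d+s$ are removed by negative rules. By (\ref{eq:small}), there are at least $N/4$ random rules. Within each step, divide the random rules into \emph{bundles} of $q$, leaving fewer than $q$ over. Fewer than $N/8$ rules are left over in total, so there are at least $N/(8q)$ bundles.

Go through the steps in order. Before a step, reveal only the vectors of the vertices in the positive and double rules of earlier steps. Let $Y\cup X$ be the domain of these rules. The revealed vectors determine $A[Y\cup X]$. If it is singular, the plan is not a strategy. Otherwise they determine the matrix $K$ of Lemma~\ref{lem:no}, which has rank at least $4q$. The vectors in the bundles of the current step are independent of all that has been revealed. By Lemma~\ref{lem:bundle}, each of these bundles is pairwise compatible with conditional probability at most $2^{-q^2/4}$, independently of the others. Hence the plan is a strategy with probability at most
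\[
2^{-(q^2/4)\,N/(8q)}=2^{-8\ell N}=N^{-8N}.
\]
Summing over all plans, we find that with probability at least $1-N^{-N}$ no plan is a strategy. In that case $C(G)>N/(2048\,\ell)\ge n/(4096\log n)$.
\end{proof}

\begin{corollary}
Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial time algorithm approximates the parallel complexity of signed graphs with $n$ vertices within a factor $o(n/\log n)$. In particular, none achieves a factor $n^{1-\epsilon}$ with fixed $\epsilon>0$.
\end{corollary}
\begin{proof}
For large formulas, such an algorithm separates the two cases of Theorem~\ref{th:linear}. We could then accept every satisfiable formula, and reject every unsatisfiable one with probability at least $1/2$. So $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\section{Discussion}

The reduction graph shows that the possible intermediate patterns of a gene, and the number of loop recombinations it needs, are easy to determine. We have seen that the number of parallel steps is not. A single step has a simple recursive structure, so a proposed strategy can be verified efficiently, and the genes that assemble in one step can be recognized. Two steps already lead to an NP-complete problem for realistic genes. For signed graphs, the factor $n$ achieved by a sequential reduction cannot be improved by more than a logarithmic term unless $\mathrm{NP}=\mathrm{ZPP}$.

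Two questions remain. The graphs of Section~\ref{sec:approx} are not in general overlap graphs, so for realistic strings our results exclude only approximation factors below $3/2$. We do not know whether the parallel complexity of a realistic string can be approximated within a constant factor. Also, the reduction in Theorem~\ref{th:linear} is randomized. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a deterministic polynomial gap would follow from an explicit family of vectors in which, for every form of large rank, all pairwise compatible collections are small.

\end{document}
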